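\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cDH}{\mathcal{DH}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\U}{\mathbf U}
\newcommand{\ff}{\mathbf f}
\newcommand{\rZ}{\mathrm Z}
\newcommand{\rB}{\mathrm B}
\newcommand{\rH}{\mathrm H}
\newcommand{\h}{\mathrm h}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\rd}{\mathsf{red}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eu}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
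\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cok}{coker}
\DeclareMathOperator{\mt}{mt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Quantum GKM algebras via resolutions of finite complexes]
{Quantum generalized Kac--Moody algebras\\ via resolutions of finite complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Axtell and Lee which embeds a quantum
generalized Kac--Moody algebra into a localized Hall algebra of $\ZZ_2$-graded
complexes of projectives. Resolving finite-dimensional complexes defines a
homomorphism from an ordinary Hall algebra to the localized one. Associativity
and all the relations follow from this, without Green's formula or the Drinfeld
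double.
\end{abstract}

\maketitle

\section{Introduction}

The Hall algebra of an abelian category with finite $\Hom$ and $\Ext^1$ sets has a
basis of isomorphism classes and a product which counts extensions. For
representations of an acyclic quiver over a finite field, C.~Ringel \cite{Ri} and
J.~A.~Green \cite{Gr} showed that a twisted form of this algebra contains the positive
half of a quantum group. T.~Bridgeland \cite{Br} obtained the entire quantum group by
localizing the Hall algebra of $\ZZ_2$-graded complexes of projectives, and Yanagida
\cite{Ya} identified the localization with a Drinfeld double.

The generalized Kac--Moody algebras of R.~Borcherds \cite{Bo}, quantized by Kang
\cite{Ka}, correspond to quivers with loops. Their positive halves were realized by
Kang and Schiffmann \cite{KS}, using Green's theorem and a nondegeneracy theorem of
Sevenhant and Van den Bergh \cite{SV}. Axtell and Lee \cite{AL} then carried
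Bridgeland's construction over to this case. They work in the category $\R$ of finitely
presented representations, where there may be infinitely many morphisms between two
projectives, so the Hall product has to be regularized. They prove that the resulting
algebra $\cDH(\R)$ is associative by computing it and matching it with a Drinfeld
double. Later Lu \cite{Lu} gave a realization inside the semi-derived Ringel--Hall
algebra of Lu and Peng \cite{LP}. That algebra is an Ore localization of a quotient of
the Hall algebra of finite-dimensional complexes. It is associative by construction,
and the work lies in establishing the localization and its basis.

Complexes of projectives thus make the basis easy to see, while finite-dimensional
complexes make associativity easy to see. This suggests a question:
\begin{quote}
{\em Can both advantages be had at once, by comparing the two products directly?}
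\end{quote}
In this paper we show that they can. Let $\A\subset\R$ consist of the
finite-dimensional representations. Resolving a complex over $\A$ gives a linear map
$\Phi\colon\cH(\C(\A))\to\cDH(\R)$, and one long exact sequence shows that $\Phi$ is
multiplicative (Theorem \ref{thm:Phi}). Since its image spans $\cDH(\R)$ over the
acyclic classes, $\cDH(\R)$ is associative (Corollary \ref{cor:assoc}). Products can
then be computed on complexes concentrated in one degree. This also gives the
identification with the Drinfeld double (Theorem \ref{thm:double}), which we do not need
afterwards.

In Section \ref{sec:quantum} we prove the main result of \cite{AL} in its original
generality (Theorem \ref{thm:main}), namely the embedding
\[ \Xi\colon \U_v\hookrightarrow\cDH_\rd(\R). \]
The theorem on the positive half, which \cite{AL} quotes from \cite{KS}, is proved in
Section \ref{ss:half}; a reader willing to quote it may skip that subsection. Apart from
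standard homological algebra, we use only the two elementary facts on Hall algebras
stated in Section \ref{sec:hall}.

Several ingredients come from earlier work. The closest is that of Gorsky \cite{Go},
who compared arbitrary complexes with their projective resolutions in the Hom-finite
case, and observed that Bridgeland's generators correspond to complexes concentrated in
one degree; see also \cite{LP}. Our contribution is to make the comparison with
regularized counts and to deduce associativity from it. The proof of Theorem
\ref{thm:double} is a short form of the counts in \cite{Ya,LP,Zh}. Section
\ref{ss:half} uses Lusztig's skew derivations \cite[Ch.~1]{Lus} and follows the pattern
of the Gabber--Kac argument \cite{GK,SV}. In place of the Casimir operator it uses the
square of the antipode, a device known for Nichols algebras (cf.\ \cite{Fa}). That
associativity for complexes can replace Green's formula was noticed by Lin and Peng
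\cite{LiP}.

\subsection{Assumptions}\label{ss:ass}
Let $\R$ be an abelian category and $\cP$ its subcategory of projectives. Let $\A$ be the
full subcategory of those $A$ for which every set $\Hom(M,A)$, $M\in\R$, is finite. We
write $\hat M$ for the class of $M$ in the Grothendieck group $K(\R)$, and assume:
\begin{itemize}
\item[(a)] $\R$ is essentially small and linear over $\Bbbk=\mathbb F_q$;
\item[(b)] $\R$ has enough projectives and global dimension at most $1$;
\item[(c)] $K(\R)$ carries a $\QQ$-valued bilinear form with
$\eu{\hat P,\hat A}=\dim\Hom(P,A)$ for all $P\in\cP$, $A\in\A$.
\end{itemize}
This includes the setting of \cite{AL}, whose conditions (d) and (e) serve to construct
the form in (c). Their cancellation condition on projectives will not be needed.

By (b), subobjects of projectives are projective, and $K(\R)$ is the group completion of
the monoid of isomorphism classes in $\cP$. Membership in $\A$ can be tested on the exact
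functors $\Hom(P,-)$, so $\A$ is closed under subobjects, quotients and extensions. The
groups $\Ext^1(A,B)$ are finite for $A,B\in\A$.

\subsection{Notation}
We put $v=\sqrt q>1$ and $(\alpha,\beta)=\eu{\alpha,\beta}+\eu{\beta,\alpha}$. Inside
these forms, an object of $\R$ stands for its class. The middle term of an extension
$\xi$ is $\mt\xi$. The degree of a homogeneous element $x$ is $|x|$.

\section{Hall algebras}\label{sec:hall}

We use the following two facts, for which see \cite{Ri} and \cite[\S2.3]{Br}. In an
essentially small abelian category with finite $\Hom$ and $\Ext^1$ sets, the product
\[ [X]\diamond[Y]=\frac1{|\Hom(X,Y)|}\sum_{\xi\in\Ext^1(X,Y)}[\mt\xi] \]
on the $\CC$-span of the isomorphism classes is associative. The coefficient of $[Z]$ in
it is
\begin{equation}\label{eq:riedtmann}
g^Z_{X,Y}\,|\Aut X|\,|\Aut Y|\,/\,|\Aut Z|,
\end{equation}
where $g^Z_{X,Y}$ counts the subobjects of $Z$ isomorphic to $Y$ with quotient isomorphic
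to $X$.

Multiplying $\diamond$ by a bicharacter of the Grothendieck group preserves
associativity. The \emph{twisted Hall algebra} $\cH_v(\A)$ is obtained from $\A$ in this
way, with product $[A][B]=v^{\eu{A,B}}[A]\diamond[B]$.

\section{Hall algebras of complexes}

\subsection{Categories of complexes}
Let $\C(\R)$ be the abelian category of $\ZZ_2$-graded complexes $X$, with differentials
$d_i\colon X_i\to X_{i+1}$. The subcategories $\C(\cP)$ and $\C(\A)$ consist of the
complexes with terms in $\cP$ and in $\A$. We write $\rB_iX\subset\rZ_iX\subset X_i$ for
boundaries and cycles, and $\rH X$ for the homology, a complex with zero differential. We
say that $X$ has \emph{finite homology} if $\rH X\in\C(\A)$. Such complexes in $\C(\cP)$
form $\C_\fin(\cP)$. The shift is denoted by $X\mapsto X^*$. Put
\[ \hat X=\hat X_0-\hat X_1\in K(\R),\qquad
b(X)=(\widehat{\rB_0X},\widehat{\rB_1X})\in\Gamma:=K(\R)^2, \]
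and $\bar\gamma=\gamma_0-\gamma_1$ for $\gamma\in\Gamma$.

If $X'\to X$ is an epimorphism with acyclic kernel $L$, then $\rB_iX'\to\rB_iX$ is onto
with kernel $\rZ_iL=\rB_iL$. Hence
\begin{equation}\label{eq:additive}
\rH X'\cong\rH X,\qquad \hat X'=\hat X,\qquad b(X')=b(X)+b(L).
\end{equation}
We call such an epimorphism a \emph{resolution} if $X'\in\C(\cP)$; in that case
$L\in\C(\cP)$ as well.

\begin{lem}\label{lem:res}
Let $L,M\in\C(\cP)$, with $L$ acyclic.
\begin{enumerate}[\rm(i)]
\item $L$ is projective in $\C(\R)$, and $\Ext^n(M,L)=0$ for $n\ge1$.
\item $M$ is a resolution of $\rH M$, and every $X\in\C(\R)$ has a resolution.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\rB_{i+1}M$ is projective, we have
\begin{equation}\label{eq:split}
M_i=\rZ_iM\oplus W_i,\qquad d_i\colon W_i\xrightarrow{\ \sim\ }\rB_{i+1}M.
\end{equation}
In particular $L\cong K_P\oplus K_Q^*$ with $P,Q\in\cP$, where $K_P$ has both terms equal
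to $P$, $d_1=\mathrm{id}$ and $d_0=0$. For every complex $Y$,
\[ \Hom(K_P,Y)=\Hom(P,Y_1),\qquad \Hom(Y,K_P)=\Hom(Y_0,P). \]
The first formula shows that $L$ is projective, and that every complex is a quotient of
such an $L$. Applying the second to a projective resolution of $M$ by such complexes
gives $\Ext^n(M,K_P)=\Ext^n(M_0,P)=0$. This proves (i).

The projections $M_i\to\rZ_iM\to\rH_iM$ make $M$ a resolution of $\rH M$. Given $X$,
choose projectives $P_i\subset Q_i$ with $Q_i/P_i=\rH_iX$. The inclusions make the
objects $Q_i\oplus P_{i+1}$ into a complex. Lift $Q_i\to\rH_iX$ to $Q_i\to\rZ_iX$, and
then lift its restriction $P_i\to\rB_iX$ to $P_i\to X_{i+1}$. This defines a
quasi-isomorphism to $X$. Adding an acyclic complex of projectives makes it an
epimorphism.
\end{proof}

\subsection{The two products}
For complexes $X,Y$ with finite homology, set
\begin{align*}
\mu(X,Y)&=\sum_{i\in\ZZ_2}\big(\eu{\rZ_iX,\rB_iY}+\eu{\rB_{i+1}X,\rZ_iY}\big),
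&\tau(X,Y)&=v^{\eu{X_0,Y_0}+\eu{X_1,Y_1}},\\
\h(X,Y)&=q^{\mu(X,Y)}\,|\Hom(\rH X,\rH Y)|,
&w(X,Y)&=\tau(X,Y)/\h(X,Y).
\end{align*}
On $\C_\fin(\cP)$, the number $\h$ is the substitute for $|\Hom|$ introduced in
\cite[\S3]{AL}. (The objects called $M_0^+,M_1^+,M_1^-,M_0^-$ there are isomorphic to
$\rZ_0M,\rB_0M,\rZ_1M,\rB_1M$.)

If $Y\in\C(\A)$, then $\Hom(X,Y)$ is finite for every $X\in\C(\R)$. Hence so is
$\Ext^1(X,Y)$, because $\C(\R)$ has enough projectives. By Lemma \ref{lem:res}, the group
$\Ext^1(M,N)\cong\Ext^1(M,\rH N)$ is then finite for $M,N\in\C_\fin(\cP)$.

\begin{definition}
The algebras $\cH(\C(\A))$ and $\cH(\C_\fin(\cP))$ have the isomorphism classes of the
respective categories as bases, and products
\[ [X][Y]=\frac{\tau(X,Y)}{|\Hom(X,Y)|}\sum_{\xi\in\Ext^1(X,Y)}[\mt\xi],\qquad
[M][N]=w(M,N)\sum_{\eta\in\Ext^1(M,N)}[\mt\eta]. \]
\end{definition}

The first is associative by Section \ref{sec:hall}. The second is the algebra of
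\cite{AL}, and we make no assumption about its associativity.

\begin{lem}\label{lem:w}
All complexes in this lemma have finite homology.
\begin{enumerate}[\rm(i)]
\item If $M\in\C(\cP)$ and $Y\in\C(\A)$, then $\h(M,Y)=|\Hom(M,Y)|$.
\item If $L$ is acyclic and $b(L)=\gamma$, then
$w(L,X)=v^{\eu{\bar\gamma,\hat X}}$ and $w(X,L)=v^{-\eu{\hat X,\bar\gamma}}$.
\item If $Y'\to Y$ is an epimorphism with acyclic kernel $L$, then
$w(X,Y')=w(X,Y)\,w(X,L)$. The same holds in the first variable.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Using \eqref{eq:split}, we build a chain map $M\to Y$ in three steps. First choose the
map $\rH M\to\rH Y$. Next choose lifts $z_i\colon\rZ_iM\to\rZ_iY$ of it. There are
$q^{\eu{\rZ_iM,\rB_iY}}$ choices of $z_i$, and each carries $\rB_iM$ into $\rB_iY$.
Finally lift $z_{i+1}d_i\colon W_i\to\rB_{i+1}Y$ to $Y_i$, in one of
$q^{\eu{\rB_{i+1}M,\rZ_iY}}$ ways.

(ii) Both $\rZ_iL$ and $\rB_iL$ have class $\gamma_i$, so
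$\mu(L,X)=\sum_i\eu{\gamma_i,X_{i+1}}$ and $\mu(X,L)=\sum_i\eu{X_i,\gamma_i}$. Now use
$\hat L_0=\hat L_1=\gamma_0+\gamma_1$ and $q=v^2$.

(iii) By \eqref{eq:additive}, the classes of terms, cycles and boundaries are additive, and
the homology is unchanged.
\end{proof}

\subsection{Localization}
We recall the definition of $\cDH(\R)$ from \cite[\S3]{AL}. Let $L\in\C(\cP)$ be acyclic
with $b(L)=\gamma$. Lemmas \ref{lem:res}(i) and \ref{lem:w}(ii) give
\[ [L][M]=v^{\eu{\bar\gamma,\hat M}}[M\oplus L],\qquad
[M][L]=v^{-\eu{\hat M,\bar\gamma}}[M\oplus L]. \]
So the acyclic classes span a commutative monoid algebra $\cH_0$. Inverting them gives
the group algebra $\CC[\Gamma]$, with basis $K^\gamma$, in which $[L]=K^{b(L)}$. We write
$K_\alpha=K^{(\alpha,0)}$ and $K_\alpha^*=K^{(0,\alpha)}$.

\begin{definition}
The \emph{localized Hall algebra} is
$\cDH(\R)=\cH(\C_\fin(\cP))\otimes_{\cH_0}\CC[\Gamma]$. It is graded by $K(\R)$, with
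$[M]K^\gamma$ in degree $\hat M$, and the product is extended to it by the rule
\begin{equation}\label{eq:rule}
(xK^\gamma)(yK^\delta)=v^{(\bar\gamma,|y|)}(xy)K^{\gamma+\delta}.
\end{equation}
\end{definition}

The rule is compatible with the tensor product. Indeed, adding an acyclic summand to $M$
or $N$ leaves $\Ext^1(M,N)$ unchanged, adds that summand to each middle term, and changes
$w(M,N)$ as in Lemma \ref{lem:w}. The shift induces an automorphism $*$ of $\cDH(\R)$,
exchanging $K_\alpha$ and $K_\alpha^*$.

Let $\Gamma$ act on $\cDH(\R)$ by $T_\gamma x=v^{\eu{|x|,\bar\gamma}}xK^\gamma$. Then
\eqref{eq:rule} becomes
\begin{equation}\label{eq:T}
(T_\gamma x)(T_\delta y)=v^{\eu{\bar\gamma,|y|}-\eu{|x|,\bar\delta}}\,T_{\gamma+\delta}(xy).
\end{equation}
By its definition, the vector space $\cDH(\R)$ is generated by the elements
$T_\gamma[M]$, subject only to the relations
\begin{equation}\label{eq:rel}
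T_\gamma[M\oplus L]=T_{\gamma+b(L)}[M]\qquad(L\text{ acyclic}).
\end{equation}

\begin{prop}\label{prop:basis}
The element $T_{-b(M)}[M]$ depends only on $A=\rH_0M$ and $B=\rH_1M$; call it $E_{A,B}$.
The elements $T_\gamma E_{A,B}$, for $\gamma\in\Gamma$ and isomorphism classes $A,B$ in
$\A$, form a basis of $\cDH(\R)$.
\end{prop}

\begin{proof}
Two complexes $M,M'\in\C_\fin(\cP)$ with the same homology are resolutions of the same
complex, with kernels $L,L'$ say. Their fibre product is an extension of $M$ by $L'$, and
of $M'$ by $L$. Both extensions split by Lemma \ref{lem:res}(i), so
$M\oplus L'\cong M'\oplus L$. The first claim follows from \eqref{eq:rel}.

All pairs $A,B$ occur, by Lemma \ref{lem:res}(ii), and the $T_\gamma E_{A,B}$ span. They
are independent because the assignment
$T_\gamma[M]\mapsto(\rH_0M,\rH_1M,\gamma+b(M))$ respects \eqref{eq:rel} and sends
$T_\gamma E_{A,B}$ to $(A,B,\gamma)$.
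\end{proof}

We can therefore attach to \emph{any} complex $X$ with finite homology the element
\[ \{X\}=T_{b(X)}E_{\rH_0X,\rH_1X}\in\cDH(\R). \]
We have $\{M\}=[M]$ for $M\in\C_\fin(\cP)$. In the situation of \eqref{eq:additive},
\begin{equation}\label{eq:braces}
\{X'\}=T_{b(L)}\{X\}.
\end{equation}

\section{Associativity via resolutions}

\subsection{Comparison of the two products}

\begin{thm}\label{thm:Phi}
The linear map $\Phi\colon\cH(\C(\A))\to\cDH(\R)$, $[X]\mapsto\{X\}$, is multiplicative.
\end{thm}

\begin{proof}
Let $X,Y\in\C(\A)$. Choose resolutions $M\to X$ and $N\to Y$, with kernels $L$ and $L'$,
and put $\gamma=b(L)$, $\delta=b(L')$. By Lemma \ref{lem:res}(i), pushout is a bijection
$\Ext^1(M,N)\to\Ext^1(M,Y)$, and there is an exact sequence of finite groups
\[ 0\to\Hom(X,Y)\to\Hom(M,Y)\to\Hom(L,Y)\to\Ext^1(X,Y)\to\Ext^1(M,Y)\to0. \]
Suppose that $\eta\in\Ext^1(M,N)$ and $\xi\in\Ext^1(X,Y)$ have the same image
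$\zeta\in\Ext^1(M,Y)$. There are epimorphisms $\mt\eta\to\mt\zeta\to\mt\xi$ with kernels
$L'$ and $L$, so $[\mt\eta]=T_{\gamma+\delta}\{\mt\xi\}$ by \eqref{eq:braces}. The exact
sequence counts the $\xi$ which correspond to a given $\eta$, and we obtain
\[ \sum_\eta[\mt\eta]=\frac{|\Hom(M,Y)|}{|\Hom(L,Y)|\,|\Hom(X,Y)|}\;
T_{\gamma+\delta}\sum_\xi\{\mt\xi\}. \]
By Lemma \ref{lem:w}(iii) and (i),
\[ w(M,N)=w(M,L')\,\frac{\tau(L,Y)\,\tau(X,Y)}{|\Hom(M,Y)|},\qquad
w(L,Y)=\frac{\tau(L,Y)}{|\Hom(L,Y)|}. \]
Combining these with Lemma \ref{lem:w}(ii) gives
\[ [M][N]=w(L,Y)\,w(M,L')\,T_{\gamma+\delta}\Phi([X][Y])
=v^{\eu{\bar\gamma,\hat Y}-\eu{\hat X,\bar\delta}}\,T_{\gamma+\delta}\Phi([X][Y]). \]
On the other hand $[M]=T_\gamma\{X\}$ and $[N]=T_\delta\{Y\}$. So \eqref{eq:T} gives the
same formula with $\{X\}\{Y\}$ in place of $\Phi([X][Y])$. As $T_{\gamma+\delta}$ is
invertible, the two are equal.
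\end{proof}

\begin{cor}\label{cor:assoc}
The algebra $\cDH(\R)$ is associative.
\end{cor}

\begin{proof}
The image of $\Phi$ is an associative subalgebra containing every $E_{A,B}$. So
$\cDH(\R)$ is spanned by the $xK^\gamma$ with $x$ homogeneous in this image. By
\eqref{eq:rule}, both bracketings of $(xK^\gamma)(yK^\delta)(zK^\epsilon)$ equal
$v^{(\bar\gamma,|y|+|z|)+(\bar\delta,|z|)}(xyz)K^{\gamma+\delta+\epsilon}$.
\end{proof}

\subsection{Multiplication formulas}
Regard $A\in\A$ as a complex in degree $0$, and put
\[ E_A=E_{A,0}=\{A\},\qquad F_B=E_{0,B}=\{B^*\}. \]
For $f\colon A\to B$ and $u\colon B\to A$ with $fu=0$ and $uf=0$, let $X(f,u)$ be the
complex with $X_0=A$, $X_1=B$, $d_0=f$ and $d_1=u$.

\begin{lem}\label{lem:EF}
The maps $[A]\mapsto E_A$ and $[A]\mapsto F_A$ are algebra embeddings of $\cH_v(\A)$ in
$\cDH(\R)$. Moreover
\[ E_AF_B=\sum_{f\colon A\to B}\{X(f,0)\},\qquad F_BE_A=\sum_{u\colon B\to A}\{X(0,u)\}. \]
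\end{lem}

\begin{proof}
By Theorem \ref{thm:Phi} we may multiply in $\cH(\C(\A))$. The complexes concentrated in a
fixed degree form a copy of $\A$ closed under extensions, which gives the two
homomorphisms. They are injective by Proposition \ref{prop:basis}. Next, we have
$\Hom(A,B^*)=0$ and $\tau(A,B^*)=1$, and the elements of $\Ext^1(A,B^*)$ are the complexes
$X(f,0)$, one for each $f$. The last formula is symmetric.
\end{proof}

\begin{prop}\label{prop:tri}
The elements $E_AF_BK^\gamma$ form a basis of $\cDH(\R)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:EF}, $E_AF_B$ is $E_{A,B}$ plus terms $T_\gamma E_{\ker f,\cok f}$ with
$f\neq0$. In view of Proposition \ref{prop:basis}, it suffices to find a function of
$(A,B)$ with values in $\ZZ_{\ge0}$ which drops on passing to $(\ker f,\cok f)$. For
quiver representations, $\dim A$ will do.

In general, put $D=A\oplus B[-1]$ in $\mathrm D^b(\R)$ and use $\dim\Hom(D,D)$. The map $f$
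lies in a triangle $B[-1]\to C\to A\to B$, where $C\cong\ker f\oplus(\cok f)[-1]$ by (b).
The long exact sequences give $\dim\Hom(C,C)\le\dim\Hom(D,C)\le\dim\Hom(D,D)$. The second
inequality is strict, since the projection $D\to A$ does not lift to $C$.
\end{proof}

\subsection{The Drinfeld double}
This subsection is not used later. Let $\widetilde\cH$ be $\cH_v(\A)$ extended by the
group algebra of $K(\R)$, with $K_\alpha[A]=v^{(\alpha,A)}[A]K_\alpha$. Green's coproduct
and pairing are
\begin{gather*}
\Delta([A]K_\alpha)=\sum_{B,C}v^{\eu{B,C}}g^A_{B,C}\,[B]K_{\hat C+\alpha}\otimes[C]K_\alpha,\\
([A]K_\alpha,[B]K_\beta)_H=\delta_{A,B}\,v^{(\alpha,\beta)}|\Aut A|.
\end{gather*}
The Drinfeld double is characterized as the associative algebra which is the tensor
product, as a vector space, of two subalgebras $I_\pm(\widetilde\cH)\cong\widetilde\cH$
satisfying
\begin{equation}\label{eq:cross}
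\sum(x_{(2)},y_{(1)})_H\,I_+(x_{(1)})I_-(y_{(2)})
=\sum(x_{(1)},y_{(2)})_H\,I_-(y_{(1)})I_+(x_{(2)}).
\end{equation}

\begin{thm}\label{thm:double}
The algebra $\cDH(\R)$ has these properties, with $I_+([A]K_\alpha)=E_AK_\alpha$ and
$I_-([B]K_\beta)=F_BK_\beta^*$. It is therefore isomorphic to the Drinfeld double of
$\widetilde\cH$ whenever the latter is defined, in particular under the hypotheses of
\cite[\S4]{AL}.
\end{thm}

\begin{proof}
By Lemma \ref{lem:EF} and Proposition \ref{prop:tri}, only \eqref{eq:cross} remains. Take
$x=[A]K_\alpha$ and $y=[B]K_\beta$. The number $g^A_{A',C}\,g^B_{C,B'}\,|\Aut C|$ counts
the maps $u\colon B\to A$ with cokernel $A'$, image $C$ and kernel $B'$. So the left side
is $v^{(\alpha,\beta)}\,\Sigma\,K_\alpha K_\beta^*$, where
\[ \Sigma=\sum_{u}v^{\eu{A',C}+\eu{C,B'}}E_{A'}K_{\hat C}F_{B'}
=\sum_uT_{(\hat C,0)}(E_{A'}F_{B'})=\sum_{fu=0,\ uf=0}\{X(f,u)\}. \]
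Here we used \eqref{eq:T} and Lemma \ref{lem:EF}, identifying the maps $A'\to B'$ with the
maps $f\colon A\to B$ such that $fu=0$ and $uf=0$. The right side of \eqref{eq:cross} is
obtained from the left by exchanging $x$ and $y$ and applying $*$. This operation fixes
the expression just found.
\end{proof}

\subsection{Reduction}
The elements $K_\alpha K_\alpha^*$ are central. The \emph{reduced} algebra $\cDH_\rd(\R)$
is the quotient in which they equal $1$. By Proposition \ref{prop:tri},
\begin{equation}\label{eq:red}
\text{the elements $E_AF_BK_\alpha$ form a basis of $\cDH_\rd(\R)$.}
\end{equation}

\section{Realization of quantum groups}\label{sec:quantum}

\subsection{Quivers}
We adopt the hypotheses of \cite[\S5]{AL}. Let $I$ be countable, and let
$(a_{ii'})_{i,i'\in I}$ be a symmetric integer matrix with $a_{ii}\in\{2,-2,-4,\dots\}$,
$a_{ii'}\le0$ for $i\ne i'$, and finitely many nonzero entries in each row. Put
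$c_i=1-a_{ii}/2$, so that $c_i\ne1$, and fix charges $1\le m_i\le q^{c_i}$.

Let $\Q$ be a quiver with $c_i$ loops at $i$ and $-a_{ii'}$ arrows joining distinct
vertices $i$ and $i'$, oriented so that no infinite path avoids the loops. Only finitely
many vertices can be reached from a given one, by K\"onig's lemma. Let $\R$ be the
category of finitely presented $\Bbbk\Q$-modules, and put $P_i=\Bbbk\Q e_i$. Every
representation $M$ has the standard resolution
\begin{equation}\label{eq:std}
0\to\bigoplus_{\sigma\colon i\to i'}P_{i'}\otimes e_iM\to\bigoplus_iP_i\otimes e_iM\to M\to0,
\end{equation}
whose first map is $p\otimes m\mapsto p\sigma\otimes m-p\otimes\sigma m$. So submodules of
projectives are projective, and the kernel of a map between finitely generated
projectives is a direct summand. Thus $\R$ is abelian and satisfies (a) and (b). By
\eqref{eq:std} and the equality $\Hom(P_i,M)=e_iM$, the category $\A$ consists of the
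finite-dimensional representations.

There are $q^{c_i}$ non-isomorphic one-dimensional representations at the vertex $i$. We
choose $m_i$ of them, $S_{i1},\dots,S_{im_i}$. By \eqref{eq:std} they all have the class
\begin{equation}\label{eq:S}
\hat S_i=\hat P_i-\sum_{\sigma\colon i\to i'}\hat P_{i'}.
\end{equation}

\begin{lem}\label{lem:form}
The $\hat S_i$ form a basis of $K(\R)\otimes\QQ$. There is a unique form satisfying
{\rm(c)}, and for it $(\hat S_i,\hat S_{i'})=a_{ii'}$.
\end{lem}

\begin{proof}
We first show that the $\hat P_i$ generate $K(\R)$. Write $M\in\R$ as $G/N$, with $G$ a
finite sum of modules $P_i$. Let $G_n\subset G$ be the span of the paths of length at most
$n$, and choose $n\geq1$ so that $G_n$ contains generators of $N$. Let $V'\subset V$ be the
images of $G_{n-1}\subset G_n$ in $M$; they are finite-dimensional. The first map of
\eqref{eq:std} restricts to an injection
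\[ \bigoplus_{\sigma\colon i\to i'}P_{i'}\otimes e_iV'\to\bigoplus_iP_i\otimes e_iV, \]
with cokernel $M'$, say. Define $G\to M'$ by sending each generator to its image in $V$. By
induction on path length, this map agrees on $G_n$ with $G_n\to V\to M'$. So it is onto and
kills $N$. The resulting surjection $M\to M'$ has the natural map $M'\to M$ as a left
inverse. Hence $M\cong M'$, and $\hat M$ is an integer combination of the $\hat P_i$.

For $A\in\A$, the function $\dim\Hom(-,A)-\dim\Ext^1(-,A)$ is additive on $\R$ and takes the
value $\dim e_iA$ on $P_i$. Taking $A$ one-dimensional shows that the $\hat P_i$ are
independent. The system \eqref{eq:S} is triangular with diagonal entries $1-c_i\neq0$, so
the $\hat S_i$ form a rational basis. Condition (c) forces
$\eu{\hat P_i,\hat S_{i'}}=\delta_{ii'}$. Conversely this form satisfies (c), because
$\hat A=\sum_i(\dim e_iA)\hat S_i$ by \eqref{eq:std}. The last claim follows from
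\eqref{eq:S}.
\end{proof}

\subsection{Quantum generalized Kac--Moody algebras}
Let $\Lambda=\{(i,l):i\in I,\ 1\le l\le m_i\}$. For $j=(i,l)$ and $k=(i',l')$ put
$j\cdot k=a_{ii'}$, and extend this bilinearly to $\ZZ\Lambda$. Call $j$ \emph{real} if
$j\cdot j=2$. Note that $j\cdot k\le0$ unless $j=k$ is real.

Let $\F$ be the free $\CC$-algebra on symbols $\theta_j$, $j\in\Lambda$, graded by
$\ZZ\Lambda$. Let $\J$ be the ideal generated by the elements
\begin{gather*}
\theta_j\theta_k-\theta_k\theta_j\qquad(j\cdot k=0),\\
s_{jk}=\sum_{n=0}^{1-j\cdot k}(-1)^n\begin{bmatrix}1-j\cdot k\\ n\end{bmatrix}
\theta_j^{1-j\cdot k-n}\theta_k\theta_j^n\qquad(j\text{ real},\ k\ne j),
\end{gather*}
where the brackets are the symmetric Gaussian binomials in $v$. The algebra $\U_v$ is
generated by commuting invertible elements $K_i$ ($i\in I$) and by $E_j,F_j$
($j\in\Lambda$). Writing $K_j=K_i$ for $j=(i,l)$, the relations are
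\begin{gather*}
K_jE_kK_j^{-1}=v^{j\cdot k}E_k,\qquad K_jF_kK_j^{-1}=v^{-j\cdot k}F_k,\\
E_jF_k-F_kE_j=\delta_{jk}\frac{K_j-K_j^{-1}}{v-v^{-1}},\qquad
x(E)=x(F)=0\quad(x\in\J).
\end{gather*}

\subsection{Commutation relations}
Identify $\cH_v(\A)$ with the span of the $E_A$ in $\cDH(\R)$, and let $S=S_j$. A nonzero
map from $S$ is injective, and a nonzero map to $S$ is surjective. So Lemma \ref{lem:EF}
gives, for $x\in\cH_v(\A)$,
\begin{equation}\label{eq:comm}
F_Sx-xF_S=\partial_j(x)K_{\hat S}-\partial_j'(x)K^*_{\hat S},
\end{equation}
where
\[ \partial_j[A]=\sum_{0\ne u\colon S\to A}v^{\eu{\cok u,S}}[\cok u],\qquad
\partial'_j[A]=\sum_{0\ne f\colon A\to S}v^{-\eu{\ker f,S}}[\ker f]. \]
In particular
\begin{equation}\label{eq:simple}
F_{S_j}E_{S_k}-E_{S_k}F_{S_j}=\delta_{jk}(q-1)(K_{\hat S_j}-K^*_{\hat S_j}).
\end{equation}

\subsection{Embedding of $\U_v^+$ into a Hall algebra}\label{ss:half}
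Let $\pi\colon\F\to\cH_v(\A)$ be the homomorphism $\theta_j\mapsto[S_j]$. Its kernel is
graded, by the Jordan--H\"older theorem. We shall prove that $\ker\pi=\J$.

Give $\F\otimes\F$ the product
$(x\otimes y)(x'\otimes y')=v^{|y|\cdot|x'|}xx'\otimes yy'$, and let
$\rho\colon\F\to\F\otimes\F$ be the homomorphism with
$\rho(\theta_j)=\theta_j\otimes1+1\otimes\theta_j$. It is coassociative, as one checks on
generators. Let $r_j(x)\otimes\theta_j$ be the component of $\rho(x)$ in
$\F\otimes\theta_j$. Then
\begin{equation}\label{eq:r}
r_j\theta_k=\delta_{jk},\qquad r_j(xy)=x\,r_j(y)+v^{j\cdot|y|}r_j(x)\,y,\qquad
(1\otimes r_j)\rho=\rho\,r_j .
\end{equation}

\begin{lem}\label{lem:ker}
Let $x\in\F$ be homogeneous of nonzero degree. Then $\pi x=0$ if and only if
$\pi r_jx=0$ for all $j$. In that case $(\pi\otimes\pi)\rho(x)=0$.
\end{lem}

\begin{proof}
By Corollary \ref{cor:assoc}, the commutator with $F_{S_j}$ is a derivation. Since
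$\hat S_j\neq0$, we may compare the coefficients of $K_{\hat S_j}$ in \eqref{eq:comm}. This
shows that $\partial_j$ obeys the same product rule as $r_j$, so
$\partial_j\pi=(q-1)\pi r_j$ by \eqref{eq:simple}.

Give $\cH_v(\A)$ the positive definite Hermitian form
$([A]\,|\,[B])=\delta_{A,B}|\Aut A|$. By \eqref{eq:riedtmann},
\[ (\partial_j[A]\,|\,[C])=v^{\eu{C,S_j}}g^A_{C,S_j}\,|\Aut C|\,|\Aut S_j|
=([A]\,|\,[C][S_j]). \]
An element of $\pi(\F)$ of nonzero degree lies in $\sum_j\cH_v(\A)[S_j]$. If all
$\partial_j$ kill it, it is also orthogonal to this space, and so it vanishes. Hence the
common kernel of the $\partial_j$ on $\pi(\F)$ is $\CC$. The first claim follows.

Suppose $\pi x=0$. By \eqref{eq:r} and induction on the length of $x$,
\[ (1\otimes\partial_j)(\pi\otimes\pi)\rho(x)=(q-1)(\pi\otimes\pi)\rho(r_jx)=0 \]
for all $j$. So $(\pi\otimes\pi)\rho(x)$ lies in $\pi(\F)\otimes\CC$, and therefore equals
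$\pi x\otimes1=0$.
\end{proof}

Let $x\mapsto x^\op$ reverse words, and put $\ell_jx=(r_j(x^\op))^\op$. For real $j$ put
$D_jy=\theta_jy-v^{j\cdot|y|}y\theta_j$. Direct calculation from \eqref{eq:r} gives
\begin{align}
D_j(xy)&=D_j(x)\,y+v^{j\cdot|x|}x\,D_j(y),\label{eq:D1}\\
r_jD_jy&=\theta_j\,r_j(y)-v^{j\cdot|y|+2}r_j(y)\,\theta_j,\label{eq:D2}\\
\ell_jD_jy&=(1-v^{2j\cdot|y|})\,y+v^2D_j\ell_jy.\label{eq:D3}
\end{align}
The $q$-binomial theorem says that $s_{jk}=D_j^{1-j\cdot k}\theta_k$.

\begin{lem}\label{lem:serre}
The ideal $\J$ is stable under $\op$, $r_j$ and $\ell_j$, and $\J\subset\ker\pi$.
\end{lem}

\begin{proof}
Reversal fixes each generator of $\J$ up to sign. By \eqref{eq:r} and Lemma
\ref{lem:ker}, it remains to see that all the $r_j$ kill these generators. This is
immediate for the commutators. We have $r_js_{jk}=0$ by \eqref{eq:D2}. Induction gives
$r_kD_j^n\theta_k=\prod_{p=0}^{n-1}(1-v^{2(p+j\cdot k)})\,\theta_j^n$, which vanishes for
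$n=1-j\cdot k$. The remaining operators kill $s_{jk}$ for degree reasons.
\end{proof}

\begin{lem}\label{lem:dominant}
Let $j$ be real, and let $x\in\ff:=\F/\J$ be nonzero and homogeneous. If
$r_jx=\ell_jx=0$, then $j\cdot|x|\le0$.
\end{lem}

\begin{proof}
We omit the subscript $j$. Let $\ff'$ consist of the elements killed by $r$ and by some
power of $D$. By \eqref{eq:D1} and \eqref{eq:D2}, it is a $D$-stable graded subalgebra, and
it contains every $\theta_k$ with $k\ne j$. Since $\theta y\in Dy+\ff\theta$, the space
$\ff'+\ff\theta$ is a left ideal. It contains $1$, so it equals $\ff$.

Next, $\ker r\cap\ff\theta=0$. Indeed, if $z=y\theta^n$ with $n\ge1$ and $rz=0$, then
\[ 0=r(z)\theta=(1+v^2+\dots+v^{2n-2})\,z+v^{2n}r(y)\,\theta^{n+1}. \]
So $z\in\ff\theta^{n+1}$, and repeating this forces $z=0$. It follows that $\ker r=\ff'$,
so a power of $D$ kills $x$.

Suppose $j\cdot|x|>0$. Since $v>1$, induction with \eqref{eq:D3} gives
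$\ell D^nx=\kappa_nD^{n-1}x$ with $\kappa_n<0$ for all $n\ge1$. Then no power of $D$ kills
$x$, a contradiction.
\end{proof}

\begin{thm}[cf.\ \cite{KS,SV}]\label{thm:half}
The kernel of $\pi$ is $\J$.
\end{thm}

\begin{proof}
Suppose not, and choose $x\in\ker\pi\setminus\J$ homogeneous of degree
$\beta=j_1+\dots+j_n$, with $n\ge1$ minimal. By Lemma \ref{lem:ker} and minimality,
$r_jx\in\J$ for all $j$, and
\begin{equation}\label{eq:prim}
\rho(x)\equiv x\otimes1+1\otimes x\pmod{\J\otimes\F+\F\otimes\J}.
\end{equation}
Define a linear map $\omega$ on $\F$ by $\omega(1)=1$ and
$\omega(\theta_jy)=-v^{j\cdot|y|}\omega(y)\theta_j$. On each homogeneous component it is a
multiple of $\op$, so it preserves $\J$. In degree $\beta$ the multiple is $(-1)^nv^N$,
where $N=\sum_{p<p'}j_p\cdot j_{p'}$. If $\rho(y)=\sum y'\otimes y''$, then
\[ \rho(\theta_jy)=\sum\big(\theta_jy'\otimes y''+v^{j\cdot|y'|}y'\otimes\theta_jy''\big), \]
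and the map $z\otimes z'\mapsto\omega(z)z'$ kills this sum. So it kills $\rho(x)$, and
\eqref{eq:prim} gives
\[ x\equiv(-1)^{n+1}v^Nx^\op\pmod\J. \]
Using this twice, we get $x\equiv v^{2N}x$, so $N=0$. The congruence also gives
$\ell_jx\in\J$ for all $j$. By Lemma \ref{lem:dominant}, $j\cdot\beta\le0$ for every real
$j$.

Now consider
\[ 0=2N=\sum_{p=1}^nj_p\cdot(\beta-j_p). \]
A summand with $j_p$ real is at most $-2$. Any other summand is a sum of nonpositive terms
$j_p\cdot j_{p'}$. So no $j_p$ is real, and $j_p\cdot j_{p'}=0$ whenever $p\ne p'$. All words
of degree $\beta$ are then congruent modulo $\J$, and
$x\equiv c\,\theta_{j_1}\cdots\theta_{j_n}$ for some $c\in\CC$. But
$[S_{j_1}]\cdots[S_{j_n}]\ne0$, as the structure constants of $\cH_v(\A)$ are nonnegative
and the split extension contributes. Hence $c=0$ and $x\in\J$, a contradiction.
\end{proof}

\subsection{Embedding of $\U_v$ into $\cDH_\rd(\R)$}
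We can now prove the theorem of Axtell and Lee. (The scalar printed as $t$ in their
statement is $v$.)

\begin{thm}\label{thm:main}
The assignment
\[ E_{il}\mapsto\frac{E_{S_{il}}}{q-1},\qquad
F_{il}\mapsto\frac{-v\,F_{S_{il}}}{q-1},\qquad
K_i\mapsto K_{\hat S_i},\qquad K_i^{-1}\mapsto K^*_{\hat S_i} \]
extends to an injective algebra homomorphism $\Xi\colon\U_v\to\cDH_\rd(\R)$.
\end{thm}

\begin{proof}
The target is associative by Corollary \ref{cor:assoc}. The conjugation relations follow
from \eqref{eq:rule} and Lemma \ref{lem:form}. The relation between $E_j$ and $F_k$
follows from \eqref{eq:simple}, because $v/(q-1)=1/(v-v^{-1})$. The relations given by the
graded ideal $\J$ hold by Lemma \ref{lem:EF} and Theorem \ref{thm:half}. So $\Xi$ is well
defined.

The relations of $\U_v$ show that the linear map
\[ \ff\otimes\ff\otimes\CC[K_i^{\pm1}:i\in I]\to\U_v,\qquad
x\otimes y\otimes z\mapsto x(E)\,y(F)\,z, \]
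is onto. Its composite with $\Xi$ is injective, by Theorem \ref{thm:half}, the linear
independence of the $\hat S_i$, and \eqref{eq:red}. Therefore $\Xi$ is injective.
\end{proof}

\begin{thebibliography}{LiP}
\bibitem[AL]{AL} J.~D. Axtell and K.-H. Lee, \emph{Quantum generalized Kac--Moody algebras
via Hall algebras of complexes}, arXiv:1906.12246.
\bibitem[Bo]{Bo} R.~E. Borcherds, \emph{Generalized Kac--Moody algebras}, J. Algebra
\textbf{115} (1988), 501--512.
\bibitem[Br]{Br} T. Bridgeland, \emph{Quantum groups via Hall algebras of complexes}, Ann.
of Math. \textbf{177} (2013), 739--759.
\bibitem[Fa]{Fa} X. Fang, \emph{On defining ideals and differential algebras of Nichols
algebras}, arXiv:1104.0973.
\bibitem[GK]{GK} O. Gabber and V.~G. Kac, \emph{On defining relations of certain
infinite-dimensional Lie algebras}, Bull. Amer. Math. Soc. \textbf{5} (1981), 185--189.
\bibitem[Go]{Go} M. Gorsky, \emph{Semi-derived Hall algebras and tilting invariance of
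Bridgeland--Hall algebras}, arXiv:1303.5879.
\bibitem[Gr]{Gr} J.~A. Green, \emph{Hall algebras, hereditary algebras and quantum groups},
Invent. Math. \textbf{120} (1995), 361--377.
\bibitem[Ka]{Ka} S.-J. Kang, \emph{Quantum deformations of generalized Kac--Moody algebras
and their modules}, J. Algebra \textbf{175} (1995), 1041--1066.
\bibitem[KS]{KS} S.-J. Kang and O. Schiffmann, \emph{Canonical bases for quantum
generalized Kac--Moody algebras}, Adv. Math. \textbf{200} (2006), 455--478.
\bibitem[LiP]{LiP} J. Lin and L. Peng, \emph{Modified Ringel--Hall algebras, Green's formula
and derived Hall algebras}, arXiv:1707.08292.
\bibitem[Lu]{Lu} M. Lu, \emph{Quantum Borcherds--Bozec algebras via semi-derived
Ringel--Hall algebras}, Proc. Amer. Math. Soc. \textbf{151} (2023).
\bibitem[LP]{LP} M. Lu and L. Peng, \emph{Semi-derived Ringel--Hall algebras and Drinfeld
double}, Adv. Math. \textbf{383} (2021), arXiv:1608.03106.
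\bibitem[Lus]{Lus} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, Boston,
1993.
\bibitem[Ri]{Ri} C.~M. Ringel, \emph{Hall algebras and quantum groups}, Invent. Math.
\textbf{101} (1990), 583--591.
\bibitem[SV]{SV} B. Sevenhant and M. Van den Bergh, \emph{A relation between a conjecture of
Kac and the structure of the Hall algebra}, J. Pure Appl. Algebra \textbf{160} (2001),
319--332.
\bibitem[Ya]{Ya} S. Yanagida, \emph{A note on Bridgeland's Hall algebra of two-periodic
complexes}, arXiv:1207.0905.
\bibitem[Zh]{Zh} H. Zhang, \emph{A note on Bridgeland's Hall algebras}, arXiv:1701.01202.
\end{thebibliography}

\end{document}
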